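\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\pa{\partial}
\def\ve{\varepsilon}
\def\Om{\Omega}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}

\begin{document}

\title{\bf Nonexistence of positive solutions to\\ the critical biharmonic and triharmonic\\ Dirichlet problems on star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\small{\bf Abstract}: We extend two classical nonexistence theorems at the critical Sobolev exponent to higher order Dirichlet problems on all smooth bounded strictly star-shaped domains. The first is Pohozaev's theorem, which we prove for the triharmonic operator. The second is the Brezis--Nirenberg gap theorem, which we prove for the biharmonic and triharmonic operators in every critical dimension of Pucci and Serrin. No symmetry, energy bound or positivity of the Green function is assumed. On ellipsoids both theorems hold for every order. The main tools are an integral Hopf lemma and an explicit positive kernel of Poisson type.}

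\medskip
{\small{\bf 2020 MSC:} 35J40, 35B33 (35J91, 31B30)}

\medskip
{\small{\bf Keywords:} polyharmonic operator, critical dimension, Pohozaev identity, Hopf lemma, star-shaped domain.}

{\footnotesize\tableofcontents}

\section{Introduction}

Pohozaev \cite{Pohozaev} discovered that on a smooth bounded star-shaped domain $\Om\subset\R^n$, $n\geq3$, the problem
\[
-\Delta u=u^{\frac{n+2}{n-2}}+\lambda u\quad\mathrm{in~}\Om,\qquad u=0\quad\mathrm{on~}\pa\Om
\]
has no positive solution for $\lambda\leq0$. Brezis--Nirenberg \cite{BN} found positive solutions for all small $\lambda>0$ when $n\geq4$. For $n=3$ they found a gap: if $\Om$ is strictly star-shaped, nonexistence persists up to some $\lambda_*(\Om)>0$. Both the case $\lambda=0$ and the gap rest on the identity
\begin{equation}\label{eq:flux}
\int_\Om(-\Delta u)\ud x=\int_{\pa\Om}|\pa_\nu u|\ud\sigma ,
\end{equation}
which gives a lower bound for the boundary term in Pohozaev's identity.

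Pucci--Serrin \cite{PS1,PS2} took up the same questions for the polyharmonic Dirichlet problem
\begin{align}\label{eq:main}
\begin{cases}
(-\Delta)^m u=u^{p}+\lambda u^q\qquad&\mathrm{in}\quad\Om,\\
u=\pa_\nu u=\dots=\pa_\nu^{m-1}u=0&\mathrm{on}\quad\pa\Om,
\end{cases}
\qquad n>2m,\quad p=\frac{n+2m}{n-2m},
\end{align}
with $q=1$. Their variational identity excludes $\lambda<0$ on star-shaped domains. For $\lambda=0$ it only shows that $\pa_\nu^mu$ vanishes on the boundary, and $m-1$ of the Cauchy data remain free. Oswald \cite{Oswald} ruled out positive solutions for $m=2$ and $\lambda=0$. On a ball they are ruled out for every $m$ by Boggio's positive Green function \cite{Boggio}; see Gazzola--Grunau--Sweers \cite[Chapter 7]{GGS}.

For $\lambda>0$, Pucci--Serrin \cite{PS2} conjectured that radial solutions on a ball exhibit a gap exactly in the \emph{critical dimensions} $2m<n<4m$, and they proved this for $m=2$; see also Edmunds--Fortunato--Jannelli \cite{EFJ} and Bernis--Grunau \cite{BG}. On a ball and for every $m$, the gap was established by Grunau \cite{Grunau2} for positive solutions and by Robert \cite{Robert} for radial solutions of bounded energy. On a general domain, the improved Sobolev inequalities of Gazzola--Grunau \cite{GG} exclude minimizers of the Sobolev quotient for small $\lambda$, but not solutions of higher energy.

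To our knowledge, the following two questions about positive solutions on a general strictly star-shaped domain have remained open.
\begin{enumerate}[(a)]
\item Does Pohozaev's theorem hold at $\lambda=0$ when $m\geq3$?
\item Does the Brezis--Nirenberg gap occur in the critical dimensions when $m\geq2$?
\end{enumerate}
The obstacle is that the Dirichlet Green function may change sign, even on smooth convex domains \cite{GGS}. We answer (a) for $m=3$, and (b) for $m=2$ and $m=3$.

\begin{convention}
The domain $\Om\subset\R^n$ is bounded and has $C^\infty$ boundary with outer unit normal $\nu$, and $n>2m$. We call $\Om$ strictly star-shaped if $x\cdot\nu>0$ on $\pa\Om$ for some choice of origin. Solutions of \eqref{eq:main} belong to $C^{2m}(\overline\Om)$. Unless stated otherwise, constants depend only on $m$ and $\Om$, including those implied by $\lesssim$ and $\sim$.
\end{convention}

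\begin{thm}\label{thm:Pohozaev}
Let $n\geq7$. Suppose that $x\cdot\nu>0$ on a dense subset of $\pa\Om$. Then $u=0$ is the only nonnegative solution of
\begin{align*}
\begin{cases}
-\Delta^3u=u^{\frac{n+6}{n-6}}&\mathrm{in}\quad\Om,\\
u=\pa_\nu u=\pa_\nu^2u=0\qquad&\mathrm{on}\quad\pa\Om.
\end{cases}
\end{align*}
\end{thm}

\begin{thm}\label{thm:gap}
Let $m\in\{2,3\}$ and $2m<n<4m$, and let $\Om$ be strictly star-shaped. There exists $\lambda_*=\lambda_*(m,\Om)>0$ such that, whenever
\begin{equation}\label{eq:q}
\lambda<\lambda_*\qquad\mathrm{and}\qquad 1\leq q\leq\frac{6m-n}{n-2m},
\end{equation}
$u=0$ is the only nonnegative solution of \eqref{eq:main}.
\end{thm}

\begin{rem}
Both theorems apply to every smooth bounded convex domain. Theorem \ref{thm:gap} covers $5\leq n\leq7$ for $m=2$ and $7\leq n\leq11$ for $m=3$. For $q=1$ these ranges are optimal: when $n\geq4m$, the ball carries a positive solution for every small $\lambda>0$ by Grunau \cite{Grunau1}. For $m=1$ and $n=3$, the condition on $q$ becomes the range $1\leq q\leq3$ of \cite{BN}.
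\end{rem}

Our replacement for \eqref{eq:flux} comes from test functions of the following kind. Let $\delta(x)=\operatorname{dist}(x,\pa\Om)$, and fix $d\in C^\infty(\overline\Om)$ which is positive in $\Om$ and equal to $\delta$ near $\pa\Om$. Thus $d\sim\delta$. For $0\leq k\leq m$ put
\[
\mathcal D_k=\big\{v\in C^{2m}(\overline\Om):\ \pa^\alpha v=0\mathrm{~on~}\pa\Om\mathrm{~for~}|\alpha|<k\big\},
\qquad \gamma_kv=\frac{(-1)^k}{k!}\pa_\nu^kv .
\]
For $v\in\mathcal D_k$, the function $\gamma_kv$ is the boundary value of $v/d^k$.

\begin{definition}[Barrier]
An $m$-barrier for $\Om$ is a function $\phi\in\mathcal D_{m-1}$ such that, for some $c>0$,
\[
\phi\geq c\,d^m\qquad\mathrm{and}\qquad(-\Delta)^m\phi\leq0\qquad\mathrm{in~}\Om .
\]
\end{definition}

Identity \eqref{eq:flux} corresponds to the $1$-barrier $\phi=1$. The torsion function of the Laplacian is a $2$-barrier, and we observe that its square is a $3$-barrier, on every domain.

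A barrier only controls $(-\Delta)^mu$ against a weight that vanishes on the boundary. This suffices for Theorem \ref{thm:Pohozaev}, but for Theorem \ref{thm:gap} we must also control concentration near $\pa\Om$. For this we use the positive kernel
\begin{equation}\label{eq:K}
K_\zeta(x)=\frac{d(x)^{m-1}}{|x-\zeta|^{n-2}},\qquad x\in\Om,\quad\zeta\in\pa\Om ,
\end{equation}
whose half-space model is exactly $m$-harmonic. The outcome is a quantitative Hopf lemma, which does not require star-shapedness.

\begin{thm}\label{thm:Hopf}
Suppose that $\Om$ has an $m$-barrier, which is always the case for $m\leq3$. Let $u\in\mathcal D_m$ satisfy $u\geq0$ and $(-\Delta)^mu\geq0$ in $\Om$.
\begin{enumerate}[(1)]
\item If $\gamma_mu\equiv0$, then $u\equiv0$.
\item If $n<4m$, then
\[
\int_\Om u^2\ud x\leq C\int_{\pa\Om}(\gamma_mu)^2\ud\sigma .
\]
\item If $n<4m$ and $(-\Delta)^mu\geq u^p$, then also
\[
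\int_\Om u^{\frac{4m}{n-2m}}\ud x\leq C\int_{\pa\Om}(\gamma_mu)^2\ud\sigma .
\]
\end{enumerate}
\end{thm}

We do not settle (a) or (b) on arbitrary domains when $m\geq4$. However, the order is restricted only by the construction of a barrier.

\begin{thm}\label{thm:all}
Let $m\geq2$ and let $\Om$ be a strictly star-shaped domain with an $m$-barrier. Then \eqref{eq:main} has no nontrivial nonnegative solution for $\lambda=0$. If $n<4m$, the conclusion of Theorem \ref{thm:gap} holds. For every $m$, this applies to all ellipsoids and to their sufficiently small smooth perturbations in $C^{2m}$.
\end{thm}

Section \ref{Sect2} collects two integral identities and an estimate involving the Green function. Barriers are constructed in Section \ref{Sect3}, and the kernel \eqref{eq:K} is studied in Section \ref{Sect4}. The theorems are proved in Section \ref{Sect5}. Section \ref{Sect6} describes what remains open.

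\section{Preliminaries}\label{Sect2}

\begin{lem}\label{lem:Green}
For $u\in\mathcal D_m$ and $\phi\in\mathcal D_{m-1}$,
\begin{equation}\label{eq:Green}
\int_\Om\phi\,(-\Delta)^mu\ud x-\int_\Om u\,(-\Delta)^m\phi\ud x
=m!\,(m-1)!\int_{\pa\Om}\gamma_mu\;\gamma_{m-1}\phi\ud\sigma .
\end{equation}
\end{lem}

\begin{proof}
By Green's second identity, applied $m$ times, the left side equals
\[
(-1)^m\sum_{k=0}^{m-1}\int_{\pa\Om}\Big(\Delta^k\phi\;\pa_\nu\Delta^{m-1-k}u-\pa_\nu\Delta^k\phi\;\Delta^{m-1-k}u\Big)\ud\sigma .
\]
Each product contains $2m-1$ derivatives, so it vanishes unless exactly $m-1$ of them fall on $\phi$.

If $m=2k+1$, the surviving factors are $\Delta^k\phi=(m-1)!\,\gamma_{m-1}\phi$ and $\pa_\nu\Delta^ku=-m!\,\gamma_mu$. If $m=2k+2$, they are $\pa_\nu\Delta^k\phi=-(m-1)!\,\gamma_{m-1}\phi$ and $\Delta^{k+1}u=m!\,\gamma_mu$. Both cases give \eqref{eq:Green}.
\end{proof}

The next identity is due to Pucci--Serrin \cite{PS1}. We include its short derivation from Lemma \ref{lem:Green}.

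\begin{lem}\label{lem:Poh}
If $q\geq1$ and $u$ is a nonnegative solution of \eqref{eq:main}, then
\begin{equation}\label{eq:Poh}
(m!)^2\int_{\pa\Om}(\gamma_mu)^2\,x\cdot\nu\ud\sigma=\lambda\Big(\frac{2n}{q+1}-n+2m\Big)\int_\Om u^{q+1}\ud x .
\end{equation}
\end{lem}

\begin{proof}
The function $f=u^p+\lambda u^q$ belongs to $C^{1,\alpha}(\overline\Om)$ for some $\alpha>0$. Hence $u\in C^{2m+1}(\overline\Om)$ by Schauder theory \cite{ADN}. Put $\phi=x\cdot\nabla u+\frac{n-2m}{2}u$. Then $\phi\in\mathcal D_{m-1}$ and
\[
\gamma_{m-1}\phi=-m\,(x\cdot\nu)\,\gamma_mu,\qquad(-\Delta)^m\phi=x\cdot\nabla f+\frac{n+2m}{2}f .
\]
An integration by parts gives $\int_\Om u(-\Delta)^m\phi=-\int_\Om f\phi$. Thus \eqref{eq:Green} reads
\[
2\int_\Om f\phi\ud x=-(m!)^2\int_{\pa\Om}(\gamma_mu)^2\,x\cdot\nu\ud\sigma .
\]
Finally, $\int_\Om u^s\phi=\big(\frac{n-2m}{2}-\frac{n}{s+1}\big)\int_\Om u^{s+1}$ for $s\geq1$, and the coefficient vanishes at $s=p$.
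\end{proof}

Let $G$ be the Green function of $(-\Delta)^m$ with Dirichlet conditions, so that
\[
u(x)=\int_\Om G(x,y)\,(-\Delta)^mu(y)\ud y\qquad\mathrm{for~}u\in\mathcal D_m .
\]
We use the following estimate of Dall'Acqua--Sweers \cite{DS}, which builds on work of Krasovski\u{\i}; see also \cite[Chapter 4]{GGS}. On every smooth bounded domain with $n>2m$,
\begin{equation}\label{eq:G}
|G(x,y)|\lesssim|x-y|^{2m-n}\min\Big\{1,\frac{\delta(x)^m\delta(y)^m}{|x-y|^{2m}}\Big\}.
\end{equation}
Since either $|x-y|\leq\delta(y)$ or $\delta(x)\leq2|x-y|$, it follows that
\begin{equation}\label{eq:G2}
|G(x,y)|\lesssim\delta(y)^m|x-y|^{m-n}.
\end{equation}

\begin{lem}\label{lem:sing}
For $y\in\Om$ and $\zeta\in\pa\Om$,
\[
\int_\Om\frac{|G(x,y)|}{|x-\zeta|^{n+m-2}}\ud x\lesssim\frac{\delta(y)^m}{|y-\zeta|^{n-2}} .
\]
\end{lem}

\begin{proof}
Let $R=|y-\zeta|$, and split $\Om$ into
\[
A_1=\Om\cap B(\zeta,R/2),\qquad A_2=\Om\cap B(y,R/2),\qquad A_3=\Om\setminus(A_1\cup A_2).
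\]
On $A_1$ we have $|x-y|\geq R/2$ and $\delta(x)\leq|x-\zeta|$. By \eqref{eq:G}, its contribution is at most
\[
C\delta(y)^mR^{-n}\int_{A_1}|x-\zeta|^{2-n}\ud x\lesssim\delta(y)^mR^{2-n}.
\]
On $A_2$ we have $|x-\zeta|\geq R/2$. By \eqref{eq:G2}, its contribution is at most
\[
C\delta(y)^mR^{2-n-m}\int_{A_2}|x-y|^{m-n}\ud x\lesssim\delta(y)^mR^{2-n}.
\]
On $A_3$ we have $|x-\zeta|\leq3|x-y|$. By \eqref{eq:G2} and $n>2$, its contribution is at most
\[
C\delta(y)^m\int_{|x-\zeta|\geq R/2}|x-\zeta|^{2-2n}\ud x\lesssim\delta(y)^mR^{2-n}.\qedhere
\]
\end{proof}

\section{Barriers and an integral Hopf lemma}\label{Sect3}

Let $w\in C^\infty(\overline\Om)$ be the torsion function,
\[
-\Delta w=1\quad\mathrm{in~}\Om,\qquad w=0\quad\mathrm{on~}\pa\Om .
\]
The second order maximum principle and Hopf lemma give $w\sim d$.

\begin{prop}\label{prop:barrier}
\begin{enumerate}[(i)]
\item For $m\leq3$, the function $w^{m-1}$ is an $m$-barrier on every $\Om$.
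\item Let $m\geq2$ and let $E$ be an ellipsoid. If a smooth diffeomorphism $\Psi:\overline\Om\to\overline E$ is sufficiently close to the identity in $C^{2m}$, depending on $m$ and $E$, then $\Om$ has an $m$-barrier.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $w^{m-1}\in\mathcal D_{m-1}$ and $w^{m-1}\gtrsim d^m$. The differential inequality is clear for $m=1,2$. For $m=3$, note that all derivatives of $w$ of positive order are harmonic. The classical formula $\Delta(h^2)=2|\nabla h|^2$ for harmonic $h$ therefore gives
\[
\Delta(w^2)=2|\nabla w|^2-2w,\qquad\Delta^2(w^2)=4|\nabla^2w|^2+2,\qquad\Delta^3(w^2)=8|\nabla^3w|^2 .
\]
Hence $(-\Delta)^3(w^2)\leq0$.

(ii) After a translation, $E=\{Q<1\}$ for a positive definite quadratic form $Q$. Put
\[
\phi=2(1-Q)^{m-1}-(1-Q)^m=(1+Q)(1-Q)^{m-1}.
\]
Since $\Delta^m$ annihilates polynomials of degree less than $2m$, we have $(-\Delta)^m\phi=-\Delta^m(Q^m)$. For a homogeneous polynomial of degree $2m$, the value of $\Delta^m$ is a positive multiple of its mean over the unit sphere. So $(-\Delta)^m\phi$ is a negative constant.

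It follows that $(-\Delta)^m(\phi\circ\Psi)<0$ when $\Psi$ is close enough to the identity in $C^{2m}$. Moreover $\phi\circ\Psi\in\mathcal D_{m-1}$ and $\phi\circ\Psi\sim d^{m-1}$.
\end{proof}

\begin{prop}\label{prop:Hopf}
Suppose that $\Om$ has an $m$-barrier. If $u\in\mathcal D_m$, $u\geq0$ and $f=(-\Delta)^mu\geq0$, then
\begin{equation}\label{eq:Hopf}
\int_\Om f\,d^m\ud x\lesssim\int_{\pa\Om}|\gamma_mu|\ud\sigma .
\end{equation}
\end{prop}

\begin{proof}
Insert the barrier $\phi$ in \eqref{eq:Green}, and use $f\phi\geq c f d^m$ and $u\,(-\Delta)^m\phi\leq0$.
\end{proof}

\begin{rem}
For $m=3$, the identity behind \eqref{eq:Hopf} is explicit. Every $u\in\mathcal D_3$ satisfies
\[
\int_\Om w^2\,(-\Delta)^3u\ud x+8\int_\Om u\,|\nabla^3w|^2\ud x=12\int_{\pa\Om}|\nabla w|^2\,\gamma_3u\ud\sigma .
\]
\end{rem}

\section{A positive kernel of Poisson type}\label{Sect4}

In this section $m\geq1$ and $\Om$ are arbitrary, and no barrier is needed. Fix $u\in\mathcal D_m$ with $f=(-\Delta)^mu\geq0$, and set
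\[
F(\zeta)=\int_\Om K_\zeta(x)f(x)\ud x,\qquad\zeta\in\pa\Om .
\]
This integral is finite because $f$ is bounded. We first bound $F$ by the boundary datum $\gamma_mu$, and then bound $u$ by $F$.

\subsection{The boundary estimate}

\begin{lem}\label{lem:K}
We have $|\Delta^mK_\zeta(x)|\lesssim|x-\zeta|^{2-n-m}$ in $\Om$, and
\begin{equation}\label{eq:rep}
F(\zeta)=m!\,(m-1)!\int_{\pa\Om}\frac{\gamma_mu(y)}{|y-\zeta|^{n-2}}\ud\sigma(y)+\int_\Om u\,(-\Delta)^mK_\zeta\ud x .
\end{equation}
\end{lem}

\begin{proof}
Let $t(x)=(\zeta-x)\cdot\nu(\zeta)$. For harmonic $h$,
\[
\Delta(t^kh)=2k\,t^{k-1}\nabla t\cdot\nabla h+k(k-1)\,t^{k-2}h,
\]
and $\nabla t\cdot\nabla h$ is again harmonic. By induction, $\Delta^{k+1}(t^kh)=0$. In particular, $t^{m-1}|x-\zeta|^{2-n}$ is $m$-harmonic away from $\zeta$.

Extend $d$ smoothly to $\R^n$. Its first order Taylor polynomial at $\zeta$ is $t$. Thus all derivatives of $H=d^{m-1}-t^{m-1}$ of order less than $m$ vanish at $\zeta$, and
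\[
|\nabla^jH(x)|\lesssim|x-\zeta|^{m-j}\qquad\mathrm{for~}x\in\Om,\quad0\leq j\leq2m .
\]
For $j>m$ this only uses the boundedness of $\Om$ and of $\nabla^jH$. Since $\Delta^mK_\zeta=\Delta^m(H|x-\zeta|^{2-n})$, the first assertion follows from the Leibniz rule. In the same way,
\[
|\nabla^jK_\zeta(x)|\lesssim|x-\zeta|^{m+1-n-j},\qquad0\leq j\leq2m .
\]

Choose a smooth function $\eta_\ve$ with $0\leq\eta_\ve\leq1$ and $|\nabla^j\eta_\ve|\lesssim\ve^{-j}$, equal to $0$ on $B(\zeta,\ve)$ and to $1$ outside $B(\zeta,2\ve)$. Apply \eqref{eq:Green} to $\phi=\eta_\ve K_\zeta$, for which $\gamma_{m-1}\phi(y)=\eta_\ve(y)|y-\zeta|^{2-n}$.

The difference $\Delta^m(\eta_\ve K_\zeta)-\eta_\ve\Delta^mK_\zeta$ is $O(\ve^{1-n-m})$ and is supported in $\overline{B(\zeta,2\ve)}$. Since $|u(x)|\leq C_u|x-\zeta|^m$, its integral against $u$ is $O(\ve)$. The other terms converge by dominated convergence, as $|x-\zeta|^{2-n}$ is integrable over both $\Om$ and $\pa\Om$. Letting $\ve\to0$ gives \eqref{eq:rep}.
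\end{proof}

\begin{prop}\label{prop:F}
We have
\[
\|F\|_{L^2(\pa\Om)}\lesssim\|\gamma_mu\|_{L^2(\pa\Om)}+\int_\Om f\,d^m\ud x .
\]
\end{prop}

\begin{proof}
Since $f\geq0$, we have $|u(x)|\leq\int_\Om|G(x,y)|f(y)\ud y$. By Lemmas \ref{lem:K} and \ref{lem:sing}, the last term of \eqref{eq:rep} is at most
\[
C_0\int_\Om d(y)\,K_\zeta(y)f(y)\ud y
\]
for some $C_0=C_0(m,\Om)$. The region $\{d\leq1/(2C_0)\}$ contributes at most $F(\zeta)/2$, which can be absorbed on the left. On its complement $|y-\zeta|\gtrsim1$, so $dK_\zeta\lesssim d^m$. Hence
\[
F(\zeta)\lesssim\int_{\pa\Om}\frac{|\gamma_mu(y)|}{|y-\zeta|^{n-2}}\ud\sigma(y)+\int_\Om f\,d^m\ud x .
\]
The integral operator on the right is bounded on $L^2(\pa\Om)$ by Schur's test, because its kernel is symmetric and $\sup_\zeta\int_{\pa\Om}|y-\zeta|^{2-n}\ud\sigma(y)<\infty$.
\end{proof}

\subsection{Critical dimensions}

Put $\kappa=\frac{n}{n-2m}$. Then
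\[
p=2\kappa-1,\qquad p-1=\frac{4m}{n-2m},\qquad\mathrm{and}\qquad\kappa>2\iff n<4m .
\]
In the next proof we localize to small balls the weak type argument that Brezis--Nirenberg \cite{BN} used for $m=1$ and $n=3$.

\begin{prop}\label{prop:u}
Let $2m<n<4m$. Then
\[
\int_\Om u^2\ud x\lesssim\|F\|_{L^2(\pa\Om)}^2 .
\]
If in addition $f\geq|u|^p$, then
\[
\int_\Om|u|^{p-1}\ud x\lesssim\|F\|_{L^2(\pa\Om)}^2 .
\]
\end{prop}

\begin{proof}
We may assume that $f\not\equiv0$. For $\rho>0$ define
\[
F_\rho(\zeta)=\int_\Om\frac{\rho\,|y-\zeta|}{(\rho+|y-\zeta|)^2}\,K_\zeta(y)f(y)\ud y .
\]
Then $0<F_\rho\leq F$ and $\int_0^\infty F_\rho\,\frac{\mathrm{d}\rho}{\rho}=F$. Therefore
\begin{equation}\label{eq:square}
\int_0^\infty F_\rho(\zeta)^2\,\frac{\mathrm{d}\rho}{\rho}\leq F(\zeta)^2 .
\end{equation}
For $z\in\Om$ write
\[
\ell=\delta(z),\qquad B_z=B(z,\ell/4),\qquad B_z'=B(z,\ell/2),\qquad S_z=\pa\Om\cap B(z,2\ell).
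\]
Fix $\zeta\in S_z$, and put $\rho=|z-\zeta|\in[\ell,2\ell)$ and $U=\ell^{m-1}F_\rho(\zeta)$.

\medskip
\noindent\underline{\emph{Step 1.}} The distribution function of $u$ on $B_z$.
\medskip

For $y\in B_z'$, the quantities $d(y)$, $|y-\zeta|$ and $\rho$ are all comparable to $\ell$. Hence
\begin{equation}\label{eq:near}
\int_{B_z'}f\ud y\lesssim\ell^{n-m-1}F_\rho(\zeta)=\ell^{n-2m}U .
\end{equation}
For $x\in B_z$ and $y\in\Om\setminus B_z'$ we have
\[
\rho+|y-\zeta|\leq2\rho+|y-z|\leq9|y-z|\leq18|x-y| .
\]
Using \eqref{eq:G}, $\ell\leq\rho$ and $\delta(y)\leq|y-\zeta|$, we obtain for such $x$ and $y$
\[
|G(x,y)|\lesssim\frac{\ell^m\delta(y)^m}{(\rho+|y-\zeta|)^n}
\lesssim\ell^{m-1}\frac{\rho\,|y-\zeta|}{(\rho+|y-\zeta|)^2}\,K_\zeta(y).
\]
Consequently,
\[
|u(x)|\leq C_1U+C_1\int_{B_z'}|x-y|^{2m-n}f(y)\ud y,\qquad x\in B_z .
\]
The Riesz potential of order $2m$ maps $L^1(\R^n)$ to $L^{\kappa,\infty}(\R^n)$. By \eqref{eq:near}, the function $\mu(s)=|\{x\in B_z:|u(x)|>s\}|$ therefore satisfies $\mu(s)\lesssim\ell^n(U/s)^\kappa$ for $s>2C_1U$. Since also $\mu\leq|B_z|$,
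\begin{equation}\label{eq:mu}
\mu(s)\lesssim\ell^n\min\{1,(U/s)^\kappa\}\qquad\mathrm{for~all~}s>0 .
\end{equation}

\medskip
\noindent\underline{\emph{Step 2.}} Estimates on $B_z$.
\medskip

Since $\kappa>2$ and $\ell\lesssim1$, estimate \eqref{eq:mu} gives
\begin{equation}\label{eq:loc1}
\int_{B_z}u^2\ud x\lesssim\ell^nU^2=\ell^{n+2m-2}F_\rho(\zeta)^2\lesssim\ell^{n-1}F_\rho(\zeta)^2 .
\end{equation}
Suppose now that $f\geq|u|^p$. By \eqref{eq:near} and Chebyshev's inequality, $\mu(s)\lesssim\ell^{n-2m}Us^{-p}$. We use this bound for $s>T$ and \eqref{eq:mu} for $s\leq T$. Since $p-1-\kappa=\kappa-2>0$,
\[
\int_{B_z}|u|^{p-1}\ud x=(p-1)\int_0^\infty s^{p-2}\mu(s)\ud s\lesssim\ell^nU^\kappa T^{\kappa-2}+\ell^{n-2m}UT^{-1}.
\]
For $T=\ell^{2m-n}/U$, both terms equal $\ell^{2(n-2m)}U^2$. Because $n\geq2m+1$,
\begin{equation}\label{eq:loc2}
\int_{B_z}|u|^{p-1}\ud x\lesssim\ell^{2n-2m-2}F_\rho(\zeta)^2\lesssim\ell^{n-1}F_\rho(\zeta)^2 .
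\end{equation}

\medskip
\noindent\underline{\emph{Step 3.}} Integration over the centers.
\medskip

Let $g=u^2$, or $g=|u|^{p-1}$ under the additional hypothesis. The set $S_z$ contains the boundary ball of radius $\ell$ about a boundary point nearest to $z$, so $\sigma(S_z)\gtrsim\ell^{n-1}$. Averaging \eqref{eq:loc1} or \eqref{eq:loc2} over $\zeta\in S_z$ gives
\[
\int_{B_z}g\ud x\lesssim\int_{S_z}F_{|z-\zeta|}(\zeta)^2\ud\sigma(\zeta).
\]
If $|z-x|<\delta(x)/5$, then $x\in B_z$ and $\delta(z)\sim\delta(x)$. Also $\delta(z)\sim|z-\zeta|$ for $\zeta\in S_z$. By Tonelli's theorem,
\[
\int_\Om g\ud x\lesssim\int_\Om\delta(z)^{-n}\int_{B_z}g\ud x\ud z
\lesssim\int_{\pa\Om}\int_{\R^n}\frac{F_{|z-\zeta|}(\zeta)^2}{|z-\zeta|^n}\ud z\ud\sigma(\zeta).
\]
In polar coordinates about $\zeta$, the inner integral is at most $CF(\zeta)^2$ by \eqref{eq:square}.
\end{proof}

\section{Nonexistence theorems}\label{Sect5}

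\subsection{Proof of Theorem \ref{thm:Hopf}}

Barriers exist for $m\leq3$ by Proposition \ref{prop:barrier}(i). Let $f=(-\Delta)^mu$.

If $\gamma_mu\equiv0$, then $f\equiv0$ by \eqref{eq:Hopf}. Uniqueness for the Dirichlet problem gives $u\equiv0$, which proves (1).

By Proposition \ref{prop:F}, estimate \eqref{eq:Hopf} and the Cauchy--Schwarz inequality,
\[
\|F\|_{L^2(\pa\Om)}\lesssim\|\gamma_mu\|_{L^2(\pa\Om)} .
\]
Assertions (2) and (3) now follow from Proposition \ref{prop:u}.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:Pohozaev}}

By continuity, $x\cdot\nu\geq0$ on all of $\pa\Om$. Identity \eqref{eq:Poh} with $\lambda=0$ shows that $\gamma_3u=0$ wherever $x\cdot\nu>0$. This set is dense, so $\gamma_3u\equiv0$. Since $u\geq0$ and $(-\Delta)^3u=u^p\geq0$, Theorem \ref{thm:Hopf}(1) gives $u\equiv0$.\hfill$\Box$

\subsection{Proof of Theorems \ref{thm:gap} and \ref{thm:all}}

By Proposition \ref{prop:barrier}, it suffices to consider a strictly star-shaped domain with an $m$-barrier. Note that small perturbations of an ellipsoid are strictly star-shaped. For $\lambda=0$, the preceding proof applies with $m$ in place of $3$.

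Now let $n<4m$ and let $q$ be as in \eqref{eq:q}. This condition is equivalent to $2\leq q+1\leq p-1$, and it implies
\[
0<\frac{2n}{q+1}-n+2m\leq2m .
\]
Let $u\not\equiv0$ be a nonnegative solution of \eqref{eq:main}. Identity \eqref{eq:Poh} forces $\lambda\geq0$, and hence $(-\Delta)^mu\geq u^p$. By Theorem \ref{thm:Hopf}(2) and (3), there is $C_2=C_2(m,\Om)$ such that
\[
0<\int_\Om u^{q+1}\ud x\leq\int_\Om\big(u^2+u^{p-1}\big)\ud x\leq C_2\int_{\pa\Om}(\gamma_mu)^2\ud\sigma .
\]
Let $c_0=\min_{\pa\Om}x\cdot\nu>0$. Substituting in \eqref{eq:Poh} yields
\[
(m!)^2c_0\int_{\pa\Om}(\gamma_mu)^2\ud\sigma\leq2m\lambda\,C_2\int_{\pa\Om}(\gamma_mu)^2\ud\sigma .
\]
The boundary integral is positive, so $\lambda\geq\lambda_*:=(m!)^2c_0/(2mC_2)$.\hfill$\Box$

\section{Perspectives}\label{Sect6}

By Theorem \ref{thm:all}, questions (a) and (b) would be settled for all orders by a positive answer to a linear problem.

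\begin{question}
Let $m\geq4$. Does every smooth bounded strictly star-shaped domain have an $m$-barrier?
\end{question}

The computation in Proposition \ref{prop:barrier}(i) uses that $w^{m-1}$ is at most quadratic in $w$, and it does not extend to higher powers. Sign-changing solutions are also outside the scope of this paper, since our estimates require $(-\Delta)^mu\geq0$.

\end{document}
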